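\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tD}{\tilde{\mathcal{D}}^{(m)}_{X/S}}
\newcommand{\hS}{\hat{S}^{\cdot}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\PP}{\mathbb{P}}
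\newcommand{\kk}{\mathbf{k}}

\title{On log local Cartier transform of higher level\\ without a lifting of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming a strong lifting of Frobenius modulo $p^2$, Ohkawa split the indexed Azumaya algebra of log differential operators of level $m$ over the formal neighborhood of the zero section. We construct such a splitting, and hence a log local Cartier transform of higher level, under a weaker assumption. It concerns an ambient log scheme in which the given one is a divisor, and a lifting of the ambient Frobenius need not preserve this divisor. As an application, let $D\subset\PP^n$ be a smooth hypersurface of degree $d$ prime to $p$. We obtain the transform for $D$ and for the log scheme $(\PP^n,D)$ whenever $p\geq (n-1)(d-2)-1$. For $(\PP^n,D)$ we prove that this bound is optimal when $p$ is odd and $n,d\geq5$.
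\end{abstract}

\section{Introduction}

The nonabelian Hodge theory of Ogus-Vologodsky \cite{OV} has two forms. A lifting of a smooth variety modulo $p^2$ splits its Azumaya algebra of differential operators over the PD neighborhood of the zero section of the cotangent bundle. Among the ordinary infinitesimal neighborhoods, this reaches those of order less than $p$. A lifting of Frobenius splits the algebra over the whole formal neighborhood and gives the local Cartier transform, in which the order of nilpotence is not bounded. But a lifting of Frobenius is a severe restriction: it excludes all projective varieties of positive dimension with ample (log) canonical bundle. The aim of this paper is to obtain the second conclusion without this restriction.

\subsection{The log local Cartier transform of higher level}

Let $X\to S$ be a log smooth morphism of fine log schemes of characteristic $p$, and let $X^{(i)}$ be the target of its $i$-th relative Frobenius. We put
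\[
Z=X^{(m)},\qquad X'=X^{(m+1)},\qquad \cT'=\cT_{X'/S},
\]
and write $F:Z\to X'$ for the relative Frobenius of $Z$. Let $\cA=\cA^{gp}_X$ and $\cB=\cB^{(m+1)}_{X/S}$ be the indexed algebras of Lorenzon and Montagnon \cite{L,M}. By \cite{O1}, the algebra $\tD=\cA\otimes_{\cO_X}\mathcal D^{(m)}_{X/S}$ is Azumaya over $\cB\otimes_{\cO_{X'}}S^\cdot\cT'$. We say that it \emph{splits formally} if it splits over $\cB\otimes_{\cO_{X'}}\hS\cT'$.

The main theorem of Ohkawa \cite[Theorems 1.1 and 1.2]{O2} gives a formal splitting, with splitting module $\cA\otimes_{\cO_{X'}}\hS\cT'$, when $X\to S$ is integral and has a log strong lifting. The construction there also uses that $S$ is noetherian and $X\to S$ is of finite type. It extends the work of Schepler \cite{S} at level $0$ and of Gros-Le Stum-Quir\'os \cite{GLQ} for trivial log structures.

Recently Terentiuk \cite{T} removed the lifting of the base at level $0$ and treated stacks and normal crossing pairs, and Fersi \cite{F1,F2} developed $p$-adic and topos-theoretic log versions. Their local transforms still require a lifting of Frobenius. For a pair $(\PP^n,D)$ such a lifting exists only if $D$ is toric \cite{KSW}. Formal splittings without it are known for curves, where the obstruction groups vanish, for full flag varieties in large characteristic \cite{BMR}, and for abelian varieties \cite[Section 4]{OV}.

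\subsection{Main results}

A \emph{Cartier splitting} is a linear section of the Cartier operator on closed $1$-forms. A lifting of Frobenius gives one. Suppose that $Z$ is a divisor in a log smooth $Y\to S$ with a Cartier splitting $\zeta$, and let $a:E=\cT_{Y/S}|_Z\to N$ be the projection to the normal bundle. The failure of $\zeta$ to preserve $Z$ is measured by a closed form, which we call the \emph{defect} (Definition \ref{d:defect}). It has a global primitive, for example, if it is zero or if $H^1(X',N'^{q})=0$ for $q=1,p,p^2,\ldots$, where $N'$ is the pull back of $N$ to $X'$.

Write $N=L^d$ with $L$ invertible and $d\geq 1$, and fix $0\leq\delta\leq d$. (One may always take $L=N$ and $d=\delta=1$.) Put $R=\bigoplus_{k\geq0}\Gamma(Z,L^k)$. Choose sections $\xi_\lambda$ of $E\otimes L^{\delta-d}$, and let $J\subset R$ be the \emph{Jacobian ideal} generated by the elements $a_\lambda=a(\xi_\lambda)\in R_\delta$.

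\begin{theo}\label{t:main}
Assume that the defect has a primitive, and that $R_{qk}\subset J^{q-1}$ for all $k\geq d$ and $q=p,p^2,\ldots$. Then there are an invertible $F^*\hS\cT'$-module $\cL$ and an isomorphism of indexed algebras
\[
\hS\cT'\otimes_{S^\cdot\cT'}\tD\xrightarrow{\ \cong\ }
\cE nd_{\cB\otimes_{\cO_{X'}}\hS\cT'}\left(\cA\otimes_{\cO_Z}\cL\right).
\]
Hence, for every sheaf $\mathcal J$ of $\mathcal M^{gp}_X/\cO_X^*$-sets, the category of $\mathcal J$-indexed left $\hS\cT'\otimes_{S^\cdot\cT'}\tD$-modules is equivalent to that of $\mathcal J$-indexed $\cB\otimes_{\cO_{X'}}\hS\cT'$-modules.
\end{theo}

A log strong lifting gives the special case $Y=Z\times\mathbb A^1$, in which $\cL$ is free (Remark \ref{r:ohkawa}). So Theorem \ref{t:main} contains the theorem of Ohkawa, without the integrality and finiteness assumptions. It also applies to varieties of (log) general type. For $n,d\geq2$ we put
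\[
b(n,d)=(n-1)(d-2)-1.
\]

\begin{theo}\label{t:hyp}
Let $S$ be an affine $\mathbb F_p$-scheme with the trivial log structure, and let $D\subset\PP^n_S$ be a smooth hypersurface of degree $d$ prime to $p$. Let $X$ be $D$ or the log scheme $(\PP^n_S,D)$. If $p\geq b(n,d)$, then the conclusions of Theorem \ref{t:main} hold for every $m$.
\end{theo}

If $d>n+1$, then these $X$ have no log strong lifting (Remark \ref{r:nolift}). It is natural to ask whether the bound on $p$ can be removed. It cannot. For a form $f=\sum f_\mu x^\mu$ we put
\[
\Delta(f)=\frac1p\Bigl(\sum_\mu (f_\mu x^\mu)^p-\bigl(\sum_\mu f_\mu x^\mu\bigr)^p\Bigr),
\]
where the right hand side is read as a polynomial with integer coefficients in the terms $f_\mu x^\mu$.

\begin{theo}\label{t:opt}
Let $S$ be the spectrum of an algebraically closed field $\kk$, and let $p\nmid d$.

{\rm (1)} Let $D=\{f=0\}$ be smooth. Let $X=(\PP^n,D)$ and $R=\kk[x_0,\ldots,x_n]$, or let $n\geq4$, $X=D$ and $R=\kk[x_0,\ldots,x_n]/(f)$. Put $J=(\partial f/\partial x_0,\ldots,\partial f/\partial x_n)$. If $\tD$ splits formally, then
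\begin{equation}\label{e:crit}
\Delta(f)\in J^{p-1}+\{h^p\mid h\in R_d\}.
\end{equation}
The converse holds if $p^2\geq b(n,d)$.

{\rm (2)} Let $p$ be odd and $n,d\geq5$. The algebra of $(\PP^n,D)$ splits formally for every smooth $D$ of degree $d$ if and only if $p\geq b(n,d)$.

{\rm (3)} Let $p$ be odd. If $p\leq b(n,d)-d$, then the algebra of $(\PP^n,D)$ does not split formally for general $D$. If $2p<(n-3)(d-2)$, then the algebra of $D$ does not split formally for some smooth $D$.
\end{theo}

Condition (\ref{e:crit}) resembles Zdanowicz's criterion for lifting the Frobenius of an affine hypersurface \cite[Corollary 4.12]{Z}. There the place of $J^{p-1}$ is taken by the smaller ideal generated by the $p$-th powers of the partial derivatives. We do not determine the exact bound for the pairs not covered by (2). For $D$ itself we determine it only up to a factor of about $2$.

\subsection{Overview}

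Section 2 collects the results we cite. In Section 3 we reduce formal splittings to connections of rank one. A Cartier splitting of $Y$ gives such a connection, parametrized by $E^\vee$, and we have to descend it to $E^\vee/N^\vee=\Omega^1_{Z/S}$. The obstruction is a $2$-cocycle with values in Witt vectors, which we trivialize in Section 4. In Section 5 we prove Theorem \ref{t:main}. Section 6 treats hypersurfaces, and Section 7 proves optimality by residue calculations.

\subsection{Conventions}

We fix a prime $p$ and an integer $m\geq0$. Sheaves are \'etale sheaves. The letter $q$ denotes a power of $p$, and $\dd$ denotes the exterior derivative. We call the grading of a symmetric algebra the \emph{order}, to distinguish it from the degree in $R$.

\section{Review}

\subsection{The Cartier operator}

Relative Frobenius morphisms are the exact ones of \cite[Proposition 4.10]{K}. They are finite, finitely presented universal homeomorphisms, and we use them to identify \'etale sites. Let $\pi_i:X^{(i)}\to X$ and $\pi:X'\to Z$ be the projections. Then $\Omega^1_{X^{(i)}/S}=\pi_i^*\Omega^1_{X/S}$, and $\pi\circ F$ is the absolute Frobenius of $Z$. We write $\cE'=\pi^*\cE$ for a module $\cE$ on $Z$, and $\Omega^1_{cl}$ for the sheaf of closed forms in $\Omega^1_{Z/S}$. By \cite[Theorem 4.12]{K} there is an exact sequence of $\cO_{X'}$-modules
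\begin{equation}\label{e:cartier}
0\to\cO_{X'}\to\cO_Z\xrightarrow{\dd}\Omega^1_{cl}\xrightarrow{C}\Omega^1_{X'/S}\to0,\qquad C(\dlog\mu)=\dlog\pi^*\mu .
\end{equation}
Let $\partial_1,\ldots,\partial_r$ be dual to a logarithmic system of coordinates of $Z$. Then $\partial_i^p=\partial_i$ on $\cO_Z$, and
\begin{equation}\label{e:cformula}
\langle C\omega,\pi^*\partial_i\rangle=\omega(\partial_i)-\partial_i^{p-1}(\omega(\partial_i)),
\end{equation}
as one checks on exact forms and on $\cO_{X'}$-linear combinations of the coordinate forms. We also use Jacobson's formula for a derivation $\partial$ and a function $h$:
\begin{equation}\label{e:jac}
(\partial+h)^p=\partial^p+h^p+\partial^{p-1}(h).
\end{equation}

\subsection{Azumaya algebra property}

We use the terminology on indexed modules of \cite[Section 2]{O2}. Let $r$ be the rank of $\Omega^1_{X/S}$.

\begin{theo}\label{t:review}
{\rm (1)} $\cA$ is locally free of rank $p^{r(m+1)}$ over $\cB$.

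{\rm (2)} The $p^{m+1}$-curvature map, given in coordinates by $\pi^*\partial_i\mapsto\partial_{\langle p^{m+1}\varepsilon_i\rangle}$, identifies $\cB\otimes S^\cdot\cT'$ with the center of $\tD$. Over it, $\tD$ is an Azumaya algebra of rank $p^{2r(m+1)}$.

{\rm (3)} Let $\mathcal D$ be an indexed Azumaya algebra of rank $e^2$ over $\cC$. Every $\mathcal D$-module $M$ which is locally free of rank $e$ over $\cC$ is a splitting module, and $M\otimes_\cC-$ is an equivalence from $\mathcal J$-indexed $\cC$-modules to $\mathcal J$-indexed $\mathcal D$-modules. If the stalks of $\cC$ are local indexed rings, then any two splitting modules are locally isomorphic up to a shift of the index.
\end{theo}

\begin{proof}
These are \cite[Corollaire 4.2.1]{M}, \cite[Theorem 4.16, Corollary 4.20]{O1}, and \cite[Theorem 2.2, Corollary 2.5]{S} together with the remark following the proof of that theorem.
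\end{proof}

The part of index $0$ of $\cB$ is $\cO_{X'}$, by $m+1$ applications of (\ref{e:cartier}). A section of $\cB$ which is invertible in $\cA$ is invertible in $\cB$, so the stalks of $\cB$ are local.

The pull back to $X$ of a module with integrable connection on $Z$ is a $\mathcal D^{(m)}_{X/S}$-module \cite[Chapitre 3]{M}. Its stratification comes from the PD morphism which sends $\eta_i^{[k]}$ to $\eta_i^{\{p^mk\}}$, in the notation of \cite[2.1]{O2}. At level $0$ we have $\partial_{\langle p\varepsilon_i\rangle}=\partial_i^p-\partial_i$. Therefore
\begin{equation}\label{e:pull}
\partial_{\langle p^{m+1}\varepsilon_i\rangle}(1\otimes x)=1\otimes(\nabla_{\partial_i}^p-\nabla_{\partial_i})x .
\end{equation}

\section{Cartier splittings and splitting modules}

The use of Cartier splittings in place of liftings goes back to \cite[Section 2]{OV}. We first compare them with log strong liftings.

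\begin{defi}
A Cartier splitting of $Z\to S$ is an $\cO_{X'}$-linear map $\zeta:\Omega^1_{X'/S}\to\Omega^1_{cl}$ with $C\circ\zeta={\rm id}$. We use the same term for any log smooth morphism.
\end{defi}

A log strong lifting \cite[Definition 3.5]{O2} is a lifting $\tilde F:\tilde X\to\tilde X'$ of $X\to X'$ modulo $p^2$, over a lifting of $S$, with the following property. For $\mu\in\mathcal M_X$ and liftings $\tilde\mu$, $\tilde\mu'$ of $\mu$, $\pi_{m+1}^*\mu$, one has $\tilde F^*\tilde\mu'=\tilde\mu^{p^{m+1}}(1+p\tilde g_\mu^{p^m})$ for some $\tilde g_\mu\in\cO_{\tilde X}$.

\begin{lemm}\label{l:strong}
A log strong lifting gives a Cartier splitting of $Z\to S$.
\end{lemm}

\begin{proof}
Put $P(x,y)=((x+y)^p-x^p-y^p)/p$. Then
\begin{equation}\label{e:cong}
(x+y)^{p^{m+1}}\equiv x^{p^{m+1}}+y^{p^{m+1}}+pP(x,y)^{p^m}\pmod{p^2}.
\end{equation}
For $h\in\cO_X$ there is locally a lifting $\tilde h'$ of $\pi_{m+1}^*h$ with $\tilde F^*\tilde h'=\tilde h^{p^{m+1}}+p\tilde e_h^{p^m}$ for some $\tilde e_h$. Indeed, this holds for units, it is preserved by sums by (\ref{e:cong}), and every function is locally a sum of units. The injection $\cO_Z\to\cO_X$ sends $\pi_m^*g$ to $g^{p^m}$. So $\pi_m^*g_\mu$ and $\pi_m^*e_h$ are well defined modulo $\cO_{X'}$, and the closed forms
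\[
D_0(h)=\pi_m^*(h^{p-1}\dd h+\dd e_h),\qquad D_1(\mu)=\pi_m^*(\dlog\mu+\dd g_\mu)
\]
are well defined. We may take
\[
e_{h+h'}=e_h+e_{h'}-P(h,h'),\quad e_{hh'}=h^pe_{h'}+h'^pe_h,\quad g_{\mu\nu}=g_\mu+g_\nu,\quad e_{\alpha(\mu)}=\alpha(\mu)^pg_\mu,
\]
where $\alpha:\mathcal M_X\to\cO_X$ is the structure map. We may also take $e_h=0$ and $g_\mu=0$ for sections coming from $S$. Hence $(D_0,D_1)$ is a log derivation of $X/S$ with values in $\pi_{m+1*}\Omega^1_{cl}$. It defines a linear map $\zeta:\Omega^1_{X'/S}\to\Omega^1_{cl}$, and $C\zeta$ fixes the generators $\dlog\pi_{m+1}^*\mu$.
\end{proof}

For a vector bundle $\cE$ on $X'$ we put
\[
\cU(\cE)=1+\prod_{k\geq1}S^k\cE,\qquad \cZ(\cE)=\prod_{k\geq1}S^k\cE\otimes\Omega^1_{cl},\qquad \Omega(\cE)=\prod_{k\geq1}S^k\cE\otimes\Omega^1_{X'/S},
\]
and define $\cU(F^*\cE)$ in the same way. We extend $\dd$ to $F^*\hS\cE$ so that it kills $\hS\cE$. We define an additive map $\psi:\cZ(\cE)\to\Omega(\cE)$ by
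\[
\psi(x\otimes\omega)=x^p\otimes\pi^*\omega-x\otimes C\omega .
\]

\begin{lemm}\label{l:exact}
For $\Theta\in\cZ(\cE)$, the integrable connection $\dd+\Theta$ on $F^*\hS\cE$ has $p$-curvature $\psi(\Theta)$. The sequence
\[
1\to\cU(\cE)\to\cU(F^*\cE)\xrightarrow{\dlog}\cZ(\cE)\xrightarrow{\psi}\Omega(\cE)\to0
\]
is exact, and so is its quotient by the terms of order greater than $p$.
\end{lemm}

\begin{proof}
The first assertion follows from (\ref{e:cformula}) and (\ref{e:jac}). It gives $\psi\circ\dlog=0$, because $\dd+\dlog u$ is isomorphic to $\dd$. Filter the sequence by the order. Up to sign, its $k$-th graded piece is (\ref{e:cartier}) tensored with $S^k\cE$, which is exact on affine opens. The assertion follows by successive approximation.
\end{proof}

Let $\theta\in\cT'\otimes\Omega^1_{X'/S}$ be the section corresponding to the identity.

\begin{defi}
A tautological datum consists of an \'etale covering $\{U_i\}$ of $Z$, sections $\Theta_i$ of $\cZ(\cT')$ on $U_i$, and a cocycle $(u_{ij})$ in $\cU(F^*\cT')$, such that $\psi(\Theta_i)=\theta$ and $\dlog u_{ij}=\Theta_j-\Theta_i$.
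\end{defi}

Multiplication by $u_{ij}$ glues the connections $(F^*\hS\cT',\dd+\Theta_i)$ to an invertible $F^*\hS\cT'$-module $\cL$ with connection.

\begin{pro}\label{p:datum}
{\rm (1)} A tautological datum gives the conclusions of Theorem \ref{t:main}, with the module $\cL$ above.

{\rm (2)} If $\tD$ splits formally, then there is a tautological datum modulo the terms of order greater than $p$.
\end{pro}

\begin{proof}
(1) The pull back of $\cL$ to $X$ is a $\mathcal D^{(m)}_{X/S}$-module with a commuting action of $\hS\cT'$. So $M=\cA\otimes_{\cO_Z}\cL$ is a $\tD$-module with such an action. By (\ref{e:pull}) and Lemma \ref{l:exact}, the central element $\partial_{\langle p^{m+1}\varepsilon_i\rangle}$ acts as multiplication by $\pi^*\partial_i$ on $1\otimes\cL$, hence on $M$. Thus $\hS\cT'\otimes_{S^\cdot\cT'}\tD$ acts on $M$. Locally $M\cong\cA\otimes_{\cO_{X'}}\hS\cT'$, which is locally free of rank $p^{r(m+1)}$ over $\cB\otimes\hS\cT'$. Now we apply Theorem \ref{t:review}.

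(2) We work modulo the terms of order greater than $p$. Let $M$ be a splitting module. Both $\bar M=M/\cT'M$ and $\cA$ are splitting modules over $\cB$. After tensoring $M$ with the invertible $\cB$-module $\mathcal Hom_{\tD}(\bar M,\cA)$, we may identify $\bar M$ with $\cA$.

By Lemma \ref{l:exact} there are local sections $\Theta_i$ with $\psi(\Theta_i)=\theta$. They give local splitting modules $M_i$ with reduction $\cA$. After refining the covering, we have isomorphisms $\phi_i:M_i\to M$, possibly shifting the index. The reduction of $\phi_i$ is multiplication by a unit of $\cB$. Dividing by this unit, we may assume that $\phi_i$ reduces to the identity.

Locally $\Theta_j-\Theta_i=\dlog u$ with $u\in\cU(F^*\cT')$, and multiplication by $u$ is an isomorphism $M_j\to M_i$. It differs from $\phi_i^{-1}\phi_j$ by a central unit of index $0$ which reduces to $1$, that is, by a section of $\cU(\cT')$. So $\phi_i^{-1}\phi_j$ is multiplication by a unique $u_{ij}\in\cU(F^*\cT')$, and these form the required cocycle.
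\end{proof}

\begin{lemm}\label{l:theta}
A Cartier splitting $\zeta$ gives a global section $\Theta_\zeta$ of $\cZ(\cT')$ with $\psi(\Theta_\zeta)=\theta$. Its term of order one is $-\zeta$. Locally it is a convergent sum of terms $x^{p^j}\otimes\omega$ with $x\in\cT'$.
\end{lemm}

\begin{proof}
Define an endomorphism $\phi$ of $\Omega(\cT')$ by $\phi(x\otimes\omega)=x^p\otimes\pi^*\zeta(\omega)$. Then $\psi\circ(1\otimes\zeta)=\phi-1$. So $\Theta_\zeta=-(1\otimes\zeta)\sum_{j\geq0}\phi^j(\theta)$ has the stated properties.
\end{proof}

\section{Integration of Witt vectors}

Let $W$ denote $p$-typical Witt vectors, with ghost components $w_i$, Teichm\"uller map $[\ ]$, Verschiebung $V$ and Frobenius $\sigma$. Recall that $xV(y)=V(\sigma(x)y)$. Over a graded ring, we call $(x_0,x_1,\ldots)$ \emph{homogeneous of degree $k$} if each $x_i$ is homogeneous of degree $p^ik$. Such vectors form a group. Define $c\in W(\mathbb Z[s,t])$ by
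\[
[s+t]-[s]-[t]=Vc .
\]
For $q=p^j\geq p$ we have
\begin{equation}\label{e:ghostc}
w_i(\sigma^{j-1}c)=\frac1p\left((s+t)^{qp^i}-s^{qp^i}-t^{qp^i}\right).
\end{equation}

Fix such a $q$, and let $A$ be a $\mathbb Z_{(p)}$-algebra. An \emph{integrand} over $A$ is a pair $(u,y)$ of the form
\[
u=\alpha t^{q-1}+(\text{lower terms})\in A[t],\qquad y=(zt,y_1,y_2,\ldots)\in W(tA[t]),
\]
where $\alpha,z\in A$ and $\deg_ty_i<p^i$ for $i\geq1$. The next lemma is modeled on the weight decomposition of the de Rham-Witt complex of a polynomial ring \cite{I,LZ}.

\begin{lemm}\label{l:int}
One can attach to each integrand a vector $I_j(u,y)\in W(tA[t])$, functorially in $A$, with the following properties.

{\rm (1)} Its $i$-th component has $t$-degree less than $qp^i$, and depends only on $u,y_0,\ldots,y_i$.

{\rm (2)} Suppose that $A$ is graded, that $t$ is given a degree, and that $u,y$ are homogeneous. Then $I_j(u,y)$ is homogeneous of degree $\deg u+\deg y$.

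{\rm (3)} Put $u_s(t)=u(s+t)$ and $y_s(t)=y(s+t)-y(s)$. Then $(u_s,y_s)$ is an integrand over $A[s]$, and
\[
I_j(u,y)(s+t)-I_j(u,y)(s)-I_j(u_s,y_s)(t)=-[\alpha z]\,\sigma^{j-1}c .
\]
\end{lemm}

\begin{proof}
There is a universal integrand over a polynomial ring over $\mathbb Z_{(p)}$. So it suffices to give a functorial construction for torsion free $A$. We define $I_j(u,y)$ by
\begin{equation}\label{e:ghost}
w_i(I_j(u,y))=p^{j-1}\int_0^tu^{p^i}\,\dd w_i(y)-\frac1p(\alpha z)^{p^i}t^{qp^i}.
\end{equation}
Since $w_i(y)=(zt)^{p^i}+(\text{lower terms})$, the second term removes exactly the term of degree $qp^i$ from the first.

We must show that (\ref{e:ghost}) defines a vector over $A[t]$. Give $V^e[\lambda t^k]$, with $\lambda\in A$, the weight $k/p^e$. For each $\beta$, the vectors $x$ with $\deg_tx_i\leq\beta p^i$ for all $i$ form a group. By repeatedly subtracting the terms given by the monomials of the first nonzero component, we write $[u]$ as a $V$-adically convergent sum of such terms of weights in $[0,q-1]$. Likewise $y$ is a sum of terms of weights in $(0,1]$.

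Let $x=V^e[\lambda t^k]$ and $x'=V^{e'}[\lambda't^{k'}]$ be terms of the two sums, with weights $\beta$ and $\beta'$. Their ghost components are monomials in $t$, so
\[
\int_0^tw_i(x)\,\dd w_i(x')=\frac{\beta'}{\beta+\beta'}\,w_i(xx').
\]
Hence $I_j(u,y)$ is the sum of the vectors $p^{j-1}\frac{\beta'}{\beta+\beta'}xx'$ over the pairs with $\beta+\beta'<q$. For such a pair, $p^{j-1}/(\beta+\beta')\in\mathbb Z_{(p)}$. Moreover,
\[
xx'\in p^{\min(e,e')}V^{\max(e,e')}W(tA[t]).
\]
If $e'\leq e$, we use $p^{e'}\beta'\in\mathbb Z$. If $e\leq e'$, we use $p^e\beta\in\mathbb Z$ and $\frac{\beta'}{\beta+\beta'}=1-\frac{\beta}{\beta+\beta'}$. In both cases the summand lies in $V^{\max(e,e')}W(tA[t])$. So the sum is integral and converges.

Properties (1) and (2) follow from (\ref{e:ghost}) by induction on $i$. We have $w_i(y_s)=(zt)^{p^i}+(\text{lower terms in }t)$, so the same induction shows that $(u_s,y_s)$ is an integrand, with the same $\alpha$ and $z$. In the $i$-th ghost component of the left hand side of (3), the three integrals cancel. By (\ref{e:ghostc}), what remains is the ghost component of the right hand side.
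\end{proof}

Now let $R$ be any graded $\mathbb F_p$-algebra. Let $\delta\leq d$, and let $J$ be generated by elements $a_\lambda\in R_\delta$. On the polynomial ring $R[\xi,s,t]$, with $\xi=(\xi_\lambda)$, we use two gradings. The \emph{order} is $0$ on $R$ and $1$ on the variables. The \emph{degree} extends that of $R$ by $\deg\xi_\lambda=\delta-d$ and $\deg s=\deg t=-d$. The translation $\xi\mapsto\xi+as$ preserves both. For $y\in W(R[\xi,t])$ we put
\[
\mathsf b(y)=y(\xi,s+t)-y(\xi,s)-y(\xi+as,t).
\]

\begin{pro}\label{p:witt}
Let $g\in W(R)$ be homogeneous of degree $pd$, and put $k_0=\delta+p(d-\delta)$. Assume that

{\rm (i)} $g_0\in J^{p-1}$;

{\rm (ii)} $R_{qd}\subset J^{q-1}$ for $q\geq p^2$;

{\rm (iii)} $R_{qk}\subset J^{q-1}$ for $k\geq k_0$ and $q\geq p$.

\noindent Then there is $\kappa\in W(R[\xi,t])$, homogeneous of order $p$ and degree $0$, with $\mathsf b(\kappa)=-gc$.
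\end{pro}

\begin{proof}
By a \emph{decomposition} of a vector $x\in W(R)$ of degree $pk$ we mean a $V$-adically convergent expression
\begin{equation}\label{e:dec}
x=\sum_\nu V^{j_\nu-1}[a^{\alpha_\nu}z_\nu],\qquad j_\nu\geq1,\quad|\alpha_\nu|=p^{j_\nu}-1,\quad \deg z_\nu=\delta+p^{j_\nu}(k-\delta)\geq k_0 .
\end{equation}
The vector $g$ has a decomposition by (i) and (ii). To find it, write the first nonzero component as a sum of elements $a^\alpha z$, subtract the corresponding terms, and continue. In the same way (iii) gives a decomposition of $[z^p]$ for every $k\geq k_0$ and $z\in R_k$. We fix one for each such $z$.

Using the decomposition of $[z^p]$, we define vectors $y_z\in W(tR[\xi,t])$, for all these $z$ at once, by
\begin{equation}\label{e:rec}
y_z=[zt]+\sum_\nu V^{j_\nu}I_{j_\nu}\bigl((\xi+at)^{\alpha_\nu},\,y_{z_\nu}\bigr).
\end{equation}
Here the integrands are taken over $A=R[\xi]$. By Lemma \ref{l:int} (1), the $i$-th component on the right involves only the components of the $y_{z_\nu}$ with index less than $i$. So (\ref{e:rec}) is a recursive definition. The $0$-th component of $y_z$ is $zt$, and the $i$-th has $t$-degree less than $p^i$ for $i\geq1$. Thus the recursion stays within integrands. By Lemma \ref{l:int} (2), $y_z$ is homogeneous of order $1$ and degree $k-d$. Indeed, for $q=p^{j_\nu}$ the vector $I_{j_\nu}$ has order $q$ and degree
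\[
(q-1)(\delta-d)+(\delta+q(k-\delta)-d)=q(k-d).
\]

We claim that $\mathsf b(y_z)=0$. Suppose that this holds modulo $V^i$ for all $z$, as it does for $i=0$. Then $y_{z_\nu}(\xi+as,t)$ and $(y_{z_\nu})_s$ have the same first $i$ components. So functoriality and Lemma \ref{l:int} (1), (3) give
\begin{equation}\label{e:bI}
\mathsf b\Bigl(I_{j_\nu}\bigl((\xi+at)^{\alpha_\nu},y_{z_\nu}\bigr)\Bigr)\equiv-[a^{\alpha_\nu}z_\nu]\,\sigma^{j_\nu-1}c\pmod{V^i}.
\end{equation}
We have $\mathsf b([zt])=[z]Vc=V([z^p]c)$. Therefore
\[
\mathsf b(y_z)\equiv V\Bigl(\bigl([z^p]-\sum_\nu V^{j_\nu-1}[a^{\alpha_\nu}z_\nu]\bigr)c\Bigr)=0\pmod{V^{i+1}}.
\]
This proves the claim, and so (\ref{e:bI}) is an equality. Finally, take a decomposition (\ref{e:dec}) of $g$ and put $\kappa=\sum_\nu V^{j_\nu-1}I_{j_\nu}((\xi+at)^{\alpha_\nu},y_{z_\nu})$. The same calculations show that $\kappa$ has order $p$ and degree $0$, and that $\mathsf b(\kappa)=-gc$.
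\end{proof}

\section{Local Cartier transform}

Let $Z$ be a divisor in $Y$. By this we mean a strict closed immersion $Z\to Y$ of fine log smooth $S$-schemes whose normal bundle $N$ is invertible. We use the notation of subsection 1.2. There is an exact sequence
\[
0\to\cT'\to E'\xrightarrow{a}N'\to0 .
\]
We regard sections of $\hS E'$ as functions of $\xi\in E'^\vee$, and we let $s,t$ range over $N'^\vee\subset E'^\vee$. The sections of $\hS\cT'$ are exactly the functions invariant under $\xi\mapsto\xi+t$.

Let $\zeta$ be a Cartier splitting of $Y$. We apply Lemma \ref{l:theta} to $Y$ and pull back to $Z$. This gives a global section $\Theta$ of $\cZ(E')$ such that
\begin{equation}\label{e:add}
\psi(\Theta)=\theta,\qquad\Theta(\xi+t)=\Theta(\xi)+\Theta_N(t),\qquad\text{where }\Theta_N=a(\Theta)\in\cZ(N').
\end{equation}
The form $\Theta_N$ has terms only in the orders $p^j$, and $\psi(\Theta_N)=a(\theta)=0$.

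Let $\AH(x)=\exp(\sum_{i\geq0}x^{p^i}/p^i)\in\mathbb Z_{(p)}[[x]]$ be the Artin-Hasse series. For a Witt vector $x$ which is homogeneous of order one, we put $\mathrm{Exp}(x)=\prod_i\AH(x_i)$. This map takes sums to products.

\begin{defi}\label{d:defect}
We call $\Theta_N$ the defect of $\zeta$. A primitive of it is a sequence $g=(g_0,g_1,\ldots)$ with $g_i\in\Gamma(Z,F^*N'^{p^i})=R_{p^{i+1}d}$ such that $\Theta_N=\dlog\prod_i\AH(g_i)$ in $\cZ(N')$.
\end{defi}

\begin{lemm}\label{l:prim}
Assume that $H^1(X',N'^q)=0$ for $q=1,p,p^2,\ldots$. Then the defect has a primitive. One may take for $g_0$ any section such that $\dd g_0$ is the term of order one of $\Theta_N$.
\end{lemm}

\begin{proof}
Suppose that $\Theta_N-\sum_{i<j}\dlog\AH(g_i)$ has terms only in the orders $p^j,p^{j+1},\ldots$. It is killed by $\psi$, so its term of order $p^j$ is killed by $C$. By (\ref{e:cartier}) and the assumption, this term is $\dd g_j$ for a global section $g_j$. Since $\dlog\AH(x)=\sum_ix^{p^i-1}\dd x$, the induction continues.
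\end{proof}

\begin{theo}\label{t:descent}
If the defect has a primitive $g$ satisfying {\rm (i)--(iii)} of Proposition \ref{p:witt}, then there is a tautological datum.
\end{theo}

\begin{proof}
We first construct a global section $h(\xi,t)$ of $\cU(F^*(E'\oplus N'))$ such that
\begin{equation}\label{e:h}
h(\xi,s+t)=h(\xi,s)\,h(\xi+s,t),\qquad\dlog h=\Theta_N(t).
\end{equation}
Take $\kappa$ as in Proposition \ref{p:witt}. Substitute the given sections for the variables $\xi_\lambda$, and the unit section of $N\otimes L^{-d}$ for $t$. The translation of Section 4 then becomes the translation of $E^\vee$ by $N^\vee$. Since $\kappa$ has degree $0$, its $i$-th component becomes a global section of $S^{p^{i+1}}(E\oplus N)$. Let $\kappa^\flat=F^*\pi^*\kappa$. Its components are killed by $\dd$.

Let $\gamma$ be the Witt vector whose components are the $g_i$, regarded as sections of $F^*S^{p^i}N'$. In a local trivialization of $L$ we have $\gamma=g[t]$, and so
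\[
\mathsf b(\gamma)=g\,Vc=V(\sigma(g)c).
\]
The pull back $F^*\pi^*$ raises coefficients to the $p$-th power, and $\sigma(g)=(g_0^p,g_1^p,\ldots)$. Hence $\mathsf b(\kappa^\flat)=-\sigma(g)c$. Thus $\gamma+V\kappa^\flat$ has order one and is killed by $\mathsf b$. So $h=\mathrm{Exp}(\gamma+V\kappa^\flat)$ satisfies (\ref{e:h}).

Now choose local linear retractions $\tau_i:E'^\vee\to N'^\vee$ on $X'$, and put
\[
v_i(\xi)=h(\xi-\tau_i\xi,\ \tau_i\xi),\qquad\Theta_i=\Theta-\dlog v_i,\qquad u_{ij}=v_i/v_j .
\]
By (\ref{e:h}) we have $v_i(\xi+t)=v_i(\xi)h(\xi,t)$. Together with (\ref{e:add}) and (\ref{e:h}), this shows that $\Theta_i$ and $u_{ij}$ are invariant under translation by $N'^\vee$. So they lie in $\cZ(\cT')$ and $\cU(F^*\cT')$ respectively. Finally $\psi(\Theta_i)=\theta$ and $\dlog u_{ij}=\Theta_j-\Theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We have $k_0\geq d$, so the assumption on $J$ implies (i)--(iii) for every primitive. We apply Theorem \ref{t:descent} and Proposition \ref{p:datum} (1).
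\end{proof}

\begin{rem}\label{r:ohkawa}
Given a log strong lifting, Lemma \ref{l:strong} provides a Cartier splitting of $Z$. Extend it to $Y=Z\times\mathbb A^1$ by $\dd\pi^*y\mapsto y^{p-1}\dd y$, and embed $Z$ as $y=0$. The defect is zero. With $L=N$, $d=\delta=1$ and $\xi=\partial/\partial y$, we have $R_k\subset J^k$ for all $k$. So Theorem \ref{t:main} applies. We may take $h=1$, and then $\cL$ is free. This recovers \cite[Theorems 1.1 and 1.2]{O2}.
\end{rem}

\section{Hypersurfaces}

Let $S=\operatorname{Spec}A$, $n,d\geq2$ and $p\nmid d$. Let $X$ be as in Theorem \ref{t:hyp}, where $D$ is defined by a form in $A[x_0,\ldots,x_n]$. Then $Z$ is a base change of $X$ and is of the same type. In this section $f$ denotes the equation for $Z$. Over a perfect field this change does not affect condition (\ref{e:crit}).

If $X=D$, we take $Y=\PP^n$. If $X=(\PP^n,D)$, we take for $Y$ the total space of $\cO(d)$, with fiber coordinate $y$ and with the log structure along $y=0$. We embed $Z$ by the equation $f-y=0$. In this second case $E$ is the cokernel of $(x_0,\ldots,x_n,d):\cO\to\cO(1)^{n+1}\oplus\cO$. Since $p\nmid d$, this gives $E\cong\cO(1)^{n+1}$.

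In both cases we take $L=\cO(1)$, $\delta=d-1$ and $\xi_i=\partial/\partial x_i$. Then $a_i=\partial f/\partial x_i$, and $R$ is $A[x]/(f)$ or $A[x]$ respectively. The groups $H^1(X',\cO(qd))$ vanish. (For a plane curve this is because $qd>d-3$.)

The transition maps between the standard charts of $Y$ are monomial. So $Y$ has a Cartier splitting with $\zeta(\dd\pi^*z)=z^{p-1}\dd z$ for monomials $z$, and with $\zeta(\dlog\pi^*y)=\dlog y$. On each chart,
\[
\zeta(\dd\pi^*f)=f^{p-1}\dd f+\dd\Delta(f).
\]
Thus in both cases the term of order one of the defect is $-\dd\Delta(f)$.

\begin{lemm}\label{l:degree}
If $q\geq p$ and $q(k-d+1)\geq b(n,d)$, then $R_{qk}\subset J^{q-1}$.
\end{lemm}

\begin{proof}
Over each residue field of $A$ the $a_i$ form a regular sequence in the polynomial ring. So, by Nakayama's lemma, $A[x]/(a_0,\ldots,a_n)$ vanishes in degrees above $(n+1)(d-2)$. Hence every form of degree $qk$ is a sum of terms $a^\alpha z$ with $\deg z\leq(n+1)(d-2)$. The hypothesis says that $qk>(q-2)(d-1)+(n+1)(d-2)$. Therefore $|\alpha|\geq q-1$.
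\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
Lemmas \ref{l:prim} and \ref{l:degree} give the assumptions of Theorem \ref{t:main}.
\end{proof}

\begin{rem}\label{r:nolift}
Over a field, the top exterior power of a Cartier splitting of $Z$ is a section of the top Cartier operator. So it gives a nonzero section of $\omega_Z^{1-p}$, where $\omega_Z=\cO(d-n-1)$ is the (log) canonical bundle. For $d>n+1$ there is no such section. By Lemma \ref{l:strong}, there is then no log strong lifting of any level.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:opt} (1)]
Assume (\ref{e:crit}) and $p^2\geq b(n,d)$. By Lemma \ref{l:prim} there is a primitive with $g_0=-\Delta(f)+h^p\in J^{p-1}$. Here $k_0=p+d-1$, so Lemma \ref{l:degree} gives (ii) and (iii). Theorem \ref{t:descent} and Proposition \ref{p:datum} give a formal splitting.

Conversely, assume that $\tD$ splits formally. We need the two facts
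\begin{equation}\label{e:facts}
H^1(Z,S^kE)=0\quad(k\geq1),\qquad a\bigl(\Gamma(Z,S^{p-1}E\otimes N)\bigr)\subset J^{p-1}.
\end{equation}
They are clear if $E=\cO(1)^{n+1}$ on $\PP^n$. If $X=D$ and $n\geq4$, then $H^1$ and $H^2$ of all $\cO(j)$ vanish, and both facts follow from the sequences
\[
0\to S^{k-1}(\cO(1)^{n+1})\to S^k(\cO(1)^{n+1})\to S^kE\to0 .
\]
As $\kk$ is perfect, $\pi$ is an isomorphism, and the same facts hold on $X'$.

We work modulo the terms of order greater than $p$. Let $(\Theta_i,u_{ij})$ be given by Proposition \ref{p:datum} (2). By Lemma \ref{l:exact}, after refining the covering we have $\Theta-\Theta_i=\dlog v_i$ with $v_i\in\cU(F^*E')$. The sections $v_iv_j^{-1}u_{ij}^{-1}$ form a cocycle in $\cU(E')$. It is a coboundary by (\ref{e:facts}), so we may assume that $v_i/v_j=u_{ij}$.

Let $\partial_a:F^*S^kE'\to F^*(S^{k-1}E'\otimes N')$ be the derivation extending $a$. It kills $F^*S^\cdot\cT'$ and commutes with $\dd$. So the sections $\partial_av_i/v_i$ glue to
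\[
\ell=\ell_0+\cdots+\ell_{p-1},\qquad\ell_k\in\Gamma(Z,F^*(S^kE'\otimes N')).
\]
Since $\partial_a$ kills $p$-th powers, we have $\dd\ell=\partial_a\Theta=-\dd\Delta(f)$. Therefore $\ell_0=-\Delta(f)+h^p$ with $h\in R_d$, and $\ell_{p-1}=F^*\pi^*\ell'$ with $\ell'\in\Gamma(Z,S^{p-1}E\otimes N)$.

Trivialize $N'$ locally. Then $\partial_a^p=0$ and $\partial_a+\ell=v_i^{-1}\circ\partial_a\circ v_i$. So the part of order $0$ of (\ref{e:jac}) reads
\[
\ell_0^p+(p-1)!\,a(\ell_{p-1})=0 .
\]
We have $\ell_0^p=F^*\pi^*\ell_0$, and $F^*\pi^*$ is injective. Hence $\ell_0=a(\ell')$, which lies in $J^{p-1}$ by (\ref{e:facts}). This proves (\ref{e:crit}).
\end{proof}

\section{Optimality of the bound}

In this section $p$ is odd, $p\nmid d$, and $R$ is a polynomial ring in $x_0,\ldots,x_n$ unless stated otherwise. Sums over $\mu$ run over the exponents of the monomials of degree $d$. We put $y_l=x_l/x_0$ and identify a form with its dehomogenization.

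For monic polynomials $P_l(y_l)$, let $\Res(H/P_1\cdots P_n)$ be the coefficient of $(y_1\cdots y_n)^{-1}$ in the expansion at infinity. It depends only on $H$ modulo $(P_1,\ldots,P_n)$, and over a field it is the sum of the local residues. It vanishes for $H=y^\nu$ unless $\nu_l\geq\deg P_l-1$ for all $l$.

\subsection{General forms}

\begin{pro}\label{p:generic}
Let $2\leq e\leq p-1$ and $pd-(e-1)(d-1)<n(d-2)$. Then $\Delta(f)\notin J^e+\sum_\mu\kk x^{p\mu}$ for general $f$.
\end{pro}

\begin{proof}
The condition is a system of linear equations. So it suffices to treat $f=\sum v_\mu x^\mu$ over the field $K=\kk(v_\mu)$. Suppose that $\Delta(f)-\sum c_\mu x^{p\mu}\in J^e$ with $c_\mu\in K$. We have
\[
\partial\Delta(f)/\partial v_\mu=v_\mu^{p-1}x^{p\mu}-f^{p-1}x^\mu,\qquad f\in J .
\]
So differentiation with respect to the $v_\mu$ gives
\[
\sum_\mu x^{p\mu}\otimes(v_\mu^{p-1}\dd v_\mu-\dd c_\mu)\in J^{e-1}\otimes_K\Omega^1_{K/\kk}.
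\]
The forms $v_\mu^{p-1}\dd v_\mu-\dd c_\mu$ are linearly independent over $K$, because the Cartier operator sends their wedge product to $\bigwedge\dd v_\mu$. Hence $x_0^{pd}\in J^{e-1}$.

For smooth forms, $J$ is generated by a regular sequence of fixed degrees. So the spaces $(R/J^{e-1})_{pd}$ form a vector bundle on the variety of smooth forms. It follows that $x_0^{pd}\in J^{e-1}$ for every smooth form over every extension of $\kk$. We show that this is false.

Let $\varphi(y)\in\kk[y]$ be monic of degree $d$, with a double root at $0$ and no other multiple root. Take $f=\tau+\sum_lt_l\varphi(y_l)$ with indeterminates $\tau,t_1,\ldots,t_n$. This form is smooth. Modulo the $\varphi'(y_l)$ we have $a_1=\cdots=a_n=0$ and, by Euler's formula, $a_0=d\cdot f$. So $x_0^{pd}\in J^{e-1}$ would make $f^{1-e}$ congruent to a polynomial of degree at most $pd-(e-1)(d-1)<n(d-2)$. This would give
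\[
\Res\Bigl(f^{1-e}\Big/\prod_l\varphi'(y_l)\Bigr)=0 .
\]
But the local residue at the origin is $\tau^{1-e}\varphi''(0)^{-n}$. The other local residues are regular at $\tau=0$, since $\sum t_l\varphi(y_l)$ vanishes at no other critical point. This is a contradiction.
\end{proof}

\subsection{An extremal family}

\begin{pro}\label{p:extremal}
Let $d\geq5$, $p\geq2d-4$, $2\leq n<p$ and $p+d\leq n(d-2)$. For all but finitely many $t\in\kk$, the form
\[
f=x_0^d+t\sum_{l=1}^n\bigl(d\,x_0x_l^{d-1}-(d-1)x_l^d\bigr)
\]
is smooth and does not satisfy {\rm (\ref{e:crit})}.
\end{pro}

\begin{proof}
Note that $p>d$. It suffices to treat an indeterminate $t$, and we work over $K=\kk((t))$. Put
\[
P_l=y_l^{d-2}(y_l-1),\qquad U=1+t\sum_ly_l^{d-1}.
\]
Then $a_0=d\cdot U$ and $a_l=-td(d-1)P_l$. The partial derivatives have no common zero, so $f$ is smooth. The element $U$ is a unit in $Q=\kk[[t]][y]/(P_1^2,\ldots,P_n^2)$. For $0\leq s\leq n$ we define linear forms on $Q$ by
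\[
\lambda_s(H)=\Res\frac{H}{P_1^2\cdots P_s^2P_{s+1}\cdots P_n},\qquad\rho_s(H)=\lambda_s(HU^{s+1-p}).
\]

\emph{Step 1: $\rho_s$ kills the forms of degree $pd$ in $J^{p-1}$.} Consider $H=za_0^{\beta_0}\cdots a_n^{\beta_n}$ with $|\beta|=p-1$ and $\deg z=p+d-1$. We may assume that $\beta_l\leq1$ for $1\leq l\leq s$ and $\beta_l=0$ for $l>s$. Then $\beta_0+s+1-p\geq0$. So $HU^{s+1-p}$ is a polynomial of degree at most $p+d-1+s(d-1)$. This is less than $n(d-2)+s(d-1)$, and $\lambda_s$ kills such polynomials.

\emph{Step 2: the values on $\Delta(f)$.} The coefficient of $t^i$ in $\Delta(f)U^{s+1-p}$ is a linear combination of products of $i$ factors of the form $y_l^{d-1}$ or $y_l^d$. Such a product is killed by $\lambda_s$ unless it has a factor for each $l$. It must have two factors for each $l\leq s$, since $d<2d-3$. Hence
\begin{equation}\label{e:orders}
\rho_s(\Delta(f))=O(t^{n+s}).
\end{equation}
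Modulo $t^p$ we have $\Delta(f)\equiv-\log f$, with the truncated logarithm, and $U^{1-p}\equiv U$. Modulo the $P_l$ we have $f\equiv U$. The coefficient of $(U-1)^n$ in $U\log U$ is $(-1)^n/(n(n-1))$. Also $\lambda_0((U-1)^i)$ is $0$ for $i<n$ and $n!\,t^n$ for $i=n$. Therefore
\begin{equation}\label{e:lead}
\rho_0(\Delta(f))=(-1)^{n-1}(n-2)!\,t^n+O(t^{n+1}).
\end{equation}

\emph{Step 3: the values on $p$-th powers.} The $y_l^p$ are idempotents in $Q$, because $p\geq2d-4$. For $T\subset\{1,\ldots,n\}$ put $e_T=\prod_{l\notin T}y_l^p$, and let $e_j=\sum_{|T|=j}e_T$.

Let $|T|=j$, and suppose that $T$ has $j_1$ elements which are at most $s$. As in Step 2, a monomial of $U^{s+1}$ contributes to $\lambda_s(e_TU^{s+1})$ only if it has at least $j+j_1$ factors $ty_l^{d-1}$. This requires $j+j_1\leq s+1$. Since $s\leq j_1+n-j$, it requires $2j\leq n+1$. Hence
\[
\lambda_s(e_jU^{s+1})=0\qquad\text{for } j>j_0:=\lfloor(n+1)/2\rfloor .
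\]
Modulo $t^{j+1}$, only the $\binom{n-s}{j}$ sets $T$ with $j_1=0$ contribute. Each does so through the monomial $\prod_{l\in T}ty_l^{d-1}$, whose coefficient is $j!\binom{s+1}{j}$. In one variable we have
\[
\Res(y^{d-1}/P)=\Res(y^p/P)=1,\qquad\Res(y^p/P^2)=4-2d\neq0 .
\]
Thus
\begin{equation}\label{e:matrix}
\lambda_s(e_jU^{s+1})=(4-2d)^s\,j!\binom{s+1}{j}\binom{n-s}{j}t^j+O(t^{j+1}).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\Delta(f)-H\in J^{p-1}$ with $H\in\sum_\mu Kx^{p\mu}$. As $n<p$, we may average over the permutations of $x_1,\ldots,x_n$ and assume that $H$ is symmetric. Then $HU^{-p}\in Q\otimes K$ is a symmetric polynomial in the idempotents $y_l^p$. So it equals $\sum_jc_jt^{-j}e_j$ with $c_j\in K$. By Steps 1 and 3,
\begin{equation}\label{e:system}
\rho_s(\Delta(f))=\sum_{j=0}^{j_0}c_j\,t^{-j}\lambda_s(e_jU^{s+1})\qquad(0\leq s\leq n).
\end{equation}
Consider the equations with $s=n-i$ for $0\leq i\leq j_0$. By (\ref{e:matrix}), their matrix has entries in $\kk[[t]]$ and is triangular modulo $t$. Its diagonal entries modulo $t$ are nonzero multiples of $\binom{n-j+1}{j}$. These are nonzero, since $2j\leq n+1$ and $n<p$. So the matrix is invertible over $\kk[[t]]$.

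All these values of $s$ are positive, so (\ref{e:orders}) gives $c_j=O(t^{n+1})$ for $j\leq j_0$. The equation (\ref{e:system}) with $s=0$ then gives $\rho_0(\Delta(f))=O(t^{n+1})$. This contradicts (\ref{e:lead}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt} (2) and (3)]
By (1), in each case where no splitting is asserted it suffices to show that (\ref{e:crit}) fails. For $e=p-1$, the inequality of Proposition \ref{p:generic} is $p\leq b(n,d)-d$. This proves the first assertion of (3).

In (2), the ``if'' part is Theorem \ref{t:hyp}. Conversely, let $p<b(n,d)$, which is equivalent to $p+d\leq n(d-2)$. If $p<2d-4$, then $p\leq3d-9\leq b(n,d)-d$, and the case just treated applies. Otherwise $p\geq7$. Put $n_0=\lceil(p+d)/(d-2)\rceil$. Then $2\leq n_0\leq n$ and $n_0\leq1+(p+4)/3<p$. Proposition \ref{p:extremal} gives a smooth form $f_0(x_0,\ldots,x_{n_0})$ which fails (\ref{e:crit}). The smooth form $f_0+\sum_{l>n_0}x_l^d$ fails it too, as one sees by setting the additional variables equal to zero.

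It remains to treat $X=D$ when $2p<(n-3)(d-2)$. Then $n\geq4$ and $d\geq3$. Take $f=f_1+x_n^d$ with a general form $f_1(x_0,\ldots,x_{n-1})$, and let $J_1$ be the Jacobian ideal of $f_1$. Since $p$ is odd, $\Delta(f)\equiv\Delta(f_1)$ modulo $f$. We have
\[
\kk[x]/(f)=\bigoplus_{0\leq i<d}\kk[x_0,\ldots,x_{n-1}]\,x_n^i,\qquad x_n^d=-f_1\in J_1 .
\]
Put $e=p-1-\lfloor(p-1)/d\rfloor$, so that $e\geq2$. The projection to the summand $i=0$ sends the multiples of $x_n^{j(d-1)}$ into $J_1^{j-\lfloor j/d\rfloor}$. So it sends $J^{p-1}$ into $J_1^e$. It sends $x^{p\mu}$ to $x^{p\mu}$ if $\mu_n=0$, and to $0$ or $-f_1^p$ otherwise. Thus (\ref{e:crit}) would imply $\Delta(f_1)\in J_1^e+\sum\kk x^{p\mu}$. But
\[
pd-(e-1)(d-1)\leq2p+2d-4<(n-1)(d-2),
\]
so this contradicts Proposition \ref{p:generic} for $f_1$.
\end{proof}

\end{document}
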